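# Policy Gradient Adaptive Control for the LQR: Optimal Dependence on the Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy gradient adaptive control (PGAC) learns the linear quadratic regulator (LQR) with one gradient step per sample. Its known guarantees need a stabilizing initial gain, a small stepsize, and a sufficiently large signal-to-noise ratio (SNR), and they leave a bias of order $1/\mathrm{SNR}$ in the cost. We first show that the bias is of order $1/\mathrm{SNR}^2$ and that stability does not require slow policy updates. In particular, the adaptive Hewer's algorithm is stable from any stabilizing gain. We then determine the optimal bound. Let $\tau=2\hat p/\mathrm{SNR}$, where $\hat p$ is the normalized norm of the Riccati solution of the estimated model. If $\tau<1$ and no single noise or probing sample dominates the data, then a damped PGAC stabilizes the plant from an arbitrary initial gain. Its cost from every initial state is asymptotically within the factor $1/(1-\tau^2)$ of the optimum. No method can guarantee a smaller factor for any $\tau<1$, or a finite factor for $\tau\ge1$.

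## I. Introduction

An adaptive LQR method must keep an unknown plant stable while it steers the feedback gain toward the optimum. One-shot methods solve the LQR problem for the current model estimate. Gradient-based methods only correct the current gain, which is cheaper, and they rely on the global convergence of policy gradient for a known model [1]. Examples are data-enabled policy optimization (DeePO) [2] and the combination of policy gradient with recursive identification in [3].

Zhao, Chiuso, and Dörfler [4] unified the direct and indirect gradient-based methods under the name PGAC. Their main theorem gives closed-loop stability and linear convergence up to a bias of order $1/\mathrm{SNR}$. It assumes a stabilizing initial gain, a small stepsize, and an SNR above a threshold that depends on that gain. For Gaussian noise it certifies an $\mathcal O(1/\sqrt t)$ gap. Their simulations show $\mathcal O(1/t)$, and they ask for a sharper analysis. Later extensions to tracking [5] and to KL-regularized updates [6] retain the $1/\mathrm{SNR}$ bias. For the adaptive version of Hewer's algorithm [7], the stability result in [4] is local; see also [8].

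Quadratic error bounds are known in related settings. The one-shot gain has a gap quadratic in the model error [9]. For normalized weights, Simchowitz and Foster [10] bound this gap by $142\|P^*\|^8$ times the squared Frobenius error, provided that the error is of order at most $\|P^*\|^{-5}$. Here $P^*$ is the Riccati solution, whose perturbations are also studied in [11]. Inexact gradient and policy iterations are analyzed in [12], [13], and [14] finds a quadratic cost floor for policy iteration near the optimum. None of the bounds in [9], [10], [12]–[14] concerns a plant whose gain switches at every sample, or identifies the best guarantee available at a given SNR.

In this article, we determine this guarantee and show that PGAC attains it.

1. Under the hypotheses of [4], and for the same algorithms, the bias is of order $1/\mathrm{SNR}^2$. The stepsize may range over the descent interval of the known-model iteration (Theorem 1).
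2. A damped PGAC needs neither a stabilizing initial gain nor a stepsize tuned to the plant. Under a mild condition on the sample sizes, it achieves the cost ratio $1/(1-\tau^2)$ for all $\tau<1$ (Theorem 2). The underlying perturbation bound also sharpens the one-shot theory: the admissible model error grows from order $\|P^*\|^{-5}$ to order $\|P^*\|^{-1}$.
3. This ratio and this range are optimal among all methods (Theorem 3).

We borrow three ideas. Absorbing a gradient error by Young's inequality is standard in inexact optimization. Damping the model to find a stabilizing gain is the discount method of [15]–[17], which we run inside the adaptive loop. That least-squares estimates vary slowly on average is a classical tool of adaptive control [18].

Section II recalls the LQR and PGAC. Section III proves the quadratic bias, Section IV the sharp upper bound, and Section V the lower bound. Section VI concludes. The proofs are in the Appendices.

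**Notation.** We write $\|\cdot\|$, $\|\cdot\|_F$, and $\underline\sigma(\cdot)$ for the spectral norm, the Frobenius norm, and the smallest singular value. The trace inner product is $\langle\cdot,\cdot\rangle$, and $\preceq$ is the semidefinite order.

## II. Data-driven formulation of the LQR

### A. Model-based LQR

Consider the plant
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\ u_t\in\mathbb R^m,$$
where $\Theta:=[B,A]$ is stabilizable. The weights are $Q,R\succ0$. Put $S:=\operatorname{diag}(R,Q)$ and $q:=\underline\sigma(S)$.

For a model $\theta=[B_\theta,A_\theta]$ and a gain $K$ such that $F:=A_\theta+B_\theta K$ is stable, define
$$P=Q+K^\top RK+F^\top PF,\qquad \Sigma=I+F\Sigma F^\top,\qquad C=\operatorname{Tr}P,$$
$$H=R+B_\theta^\top PB_\theta,\qquad E=RK+B_\theta^\top PF.$$
These are functions of $(K,\theta)$, and we omit $\theta$ when $\theta=\Theta$. We set $C=\infty$ if $F$ is unstable. The gradient in $K$ is $\nabla C=2E\Sigma$ [1]. A star marks the quantities at the optimal gain $K^*(\theta)$, where $E=0$. An inequality $P(K)\preceq\varrho P^*$ bounds the cost ratio for every initial state and every white-noise covariance. In particular, it gives $C(K)\le\varrho C^*$.

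For another gain $K'=K+D$ with closed-loop matrix $F'$, expansion gives
$$Q+K'^\top RK'+F'^\top PF'-P=D^\top E+E^\top D+D^\top HD.\tag{1}$$
Summing (1) along $F'$, with one of the two gains optimal, gives the standard relations [1]
$$C-C^*=\|(H^*)^{1/2}(K-K^*)\Sigma^{1/2}\|_F^2\ge q\|K-K^*\|_F^2,\tag{2}$$
$$C-C^*\le\operatorname{Tr}(\Sigma^*E^\top H^{-1}E)\le C^*\|E\|_F^2/q^2.\tag{3}$$

The sets
$$\mathcal Z(b):=\{(K,\theta):\|\theta\|\le b,\ C(K,\theta)\le b\}$$
are compact, since $C$ is lower semicontinuous and $C\ge q\|K\|_F^2$. The matrices $P,\Sigma,H,E$ are smooth on the open set of stable pairs. By (2), (3), and the implicit function theorem, $K^*(\theta)$ is smooth on the set of stabilizable models. All these maps are thus Lipschitz on compact subsets of their domains.

### B. Least squares and the SNR

Let $\phi_t=[u_t^\top,x_t^\top]^\top$ and $\Phi_t=\frac1t\sum_{i<t}\phi_i\phi_i^\top$. The samples before time $t_0$ are offline data.

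**Assumption 1.** For all $t\ge t_0$, $\gamma_t:=\underline\sigma(\Phi_t)>0$.

Following [4], put $\delta_t=\|\frac1t\sum_{i<t}w_i\phi_i^\top\|$ and $\mathrm{SNR}_t=\gamma_t/\delta_t$. The least-squares estimate $\hat\Theta_t$ satisfies $\hat\Theta_t-\Theta=(\frac1t\sum_{i<t}w_i\phi_i^\top)\Phi_t^{-1}$, so
$$\|\hat\Theta_t-\Theta\|\le\varepsilon_t:=1/\mathrm{SNR}_t.\tag{4}$$
Theorems 1 and 2 use the SNR only through (4), so they also hold with the actual identification error in place of $\varepsilon_t$. They assume no noise statistics.

### C. Policy gradient adaptive control

PGAC applies $u_t=K_tx_t+e_t$, where $e_t$ is a probing signal. It then observes $x_{t+1}$ and updates
$$K_{t+1}=K_t-\eta_{t+1}M_{t+1}\,G(K_t,\hat\Theta_{t+1}).\tag{5}$$
Here $M_t\succ0$, $\|M_t\|=1$, and $\kappa_t:=1/\underline\sigma(M_t)$. There are three choices of direction.

| Rule | $G$ | $y^2$ | $\ell$ | $\mu$ |
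|---|---|---|---|---|
| Vanilla | $2E\Sigma$ | $\langle G,MG\rangle$ | $\frac12\max\Vert\nabla^2C\Vert$ | $\Vert\Sigma^*\Vert/\underline\sigma(R)$ |
| Natural | $2E$ | $\langle G,G\rangle$ | $\Vert H\Vert$ | $\Vert\Sigma^*\Vert/\underline\sigma(R)$ |
| Gauss–Newton | $2H^{-1}E$ | $\langle G,HG\rangle$ | $1$ | $\Vert\Sigma^*\Vert$ |

The last three columns define quantities for the analysis. The maximum is over all $K'$ with $C(K',\theta)\le C(K,\theta)$.

Indirect PGAC has $M_t=I$, and we always take $M_t=I$ for the last two rules. By [4, Lemma 6], direct PGAC (DeePO) is the vanilla rule with a data-dependent $M_t$, whose norm we absorb into $\eta_t$. The Gauss–Newton rule with $\eta_t=1/2$ is the adaptive Hewer's algorithm.

## III. PGAC with a quadratic bias

This section keeps the algorithms and hypotheses of [4] and strengthens the conclusions. We begin with one step on a fixed model.

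**Lemma 1.** *Let $K$ stabilize $\theta$, let $0\le\eta<1/\ell(K,\theta)$, and put $K^+=K-\eta MG(K,\theta)$. Then*
$$C(K^+,\theta)\le C(K,\theta)-\eta(1-\eta\ell)y^2.$$
*For the natural and Gauss–Newton rules, also $P(K^+,\theta)\preceq P(K,\theta)$.*

For a stabilizing $K_{t_0}$, define
$$\eta_{\max}:=1/\max\{\ell(K):C(K)\le C(K_{t_0})\}.$$

**Theorem 1.** *Let Assumption 1 hold, let $K_{t_0}$ be stabilizing, and fix $0<\bar\eta<\eta_{\max}$. There exist $\nu_1,\nu_2,\nu_3>0$ and $\lambda\in(0,1)$, depending only on $(A,B,Q,R,K_{t_0},\bar\eta)$, with the following property. If $0\le\eta_t\le\bar\eta$ and $\mathrm{SNR}_t\ge\nu_1\sqrt{\kappa_t}$ for all $t>t_0$, then (5) is well defined,*
$$\|x_t\|\le\nu_2\lambda^{t-t_0}\|x_{t_0}\|+\nu_2\sum_{i=t_0}^{t-1}\lambda^{t-1-i}\|Be_i+w_i\|,\tag{6}$$
*and, with $\rho_t:=1-\eta_t(1-\bar\eta/\eta_{\max})/(\mu\kappa_t)\in[3/4,1]$,*
$$C(K_t)-C^*\le\rho_t\,(C(K_{t-1})-C^*)+\frac{\nu_3\,\eta_t}{\mathrm{SNR}_t^2}.\tag{7}$$
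*For the natural and Gauss–Newton rules, the gains are also sequentially stable in the sense of [19] and [4, Definition 2]. For the vanilla rule, this holds if $\sup_t\eta_t$ is small enough.*

We compare Theorem 1 with [4] in three respects. First, for indirect PGAC with a constant $\eta\le\eta_{\max}/2$, it gives
$$C(K_t)-C^*\le\Big(1-\frac\eta{2\mu}\Big)^{t-t_0}(C(K_{t_0})-C^*)+\eta\nu_3\sum_{i=t_0+1}^t\Big(1-\frac\eta{2\mu}\Big)^{t-i}\frac1{\mathrm{SNR}_i^2}.$$
This is the certificate of [4, Theorems 1, 3, 4] with the SNR squared.

Second, stability no longer restricts the stepsize. The Gauss–Newton range is all of $(0,1)$, so the adaptive Hewer's algorithm is sequentially stable from any stabilizing gain. For $M_t=I$, the range cannot be enlarged in general. As $K_{t_0}\to K^*$, $\eta_{\max}$ tends to the stepsize beyond which $K^*$ is an unstable fixed point of the exact iteration.

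Third, for direct PGAC, the required SNR grows as $\sqrt{\kappa_t}$ rather than $\kappa_t$. The proof also covers the regularizer of [4, Section V], which changes $G$ by $\mathcal O(1/\mathrm{SNR}_t)$.

For Gaussian noise, the SNR condition can be proved rather than assumed.

**Corollary 1.** *Let $x_0=0$. Let $w_t\sim\mathcal N(0,I)$ and $e_t\sim\mathcal N(0,(t+1)^{-r}I)$ be mutually independent, with $0\le r<1/2$. Collect the offline data with $u_t=K_{t_0}x_t+e_t$, where $K_{t_0}$ is stabilizing. Then run indirect PGAC with a constant $\eta\in(0,\eta_{\max})$. For every $k$, there is an event $\Omega$ of probability at least $1-ct_0^{-k}$ on which the hypotheses of Theorem 1 hold, and*
$$\mathbb E\big[\mathbf 1_\Omega\,(C(K_t)-C^*)\big]\le\rho^{t-t_0}(C(K_{t_0})-C^*)+c\,t^{2r-1}.$$
*The constants $c$ and $\rho<1$ do not depend on $t_0$ or $t$.*

The cases $r=0$ and $r=1/4$ give $\mathcal O(1/t)$ and $\mathcal O(1/\sqrt t)$. These are the rates that [4] quotes for one-shot methods and leaves open for PGAC.

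## IV. The sharp bound from an arbitrary initial gain

In Theorem 1, the threshold and the bias still depend on $K_{t_0}$ and on unspecified constants. We now express both through the single quantity
$$p(\theta):=\|P^*(\theta)\|/q\ge1,$$
with $p(\theta)=\infty$ if $\theta$ is not stabilizable. Write $p^*=p(\Theta)$ and $\hat p_t=p(\hat\Theta_t)$.

### A. Two perturbation bounds

**Lemma 2.** *Let $K$ stabilize $\theta$, and suppose that $r:=\|\theta'-\theta\|\,\|P(K,\theta)\|/q<1/2$. Then $K$ stabilizes $\theta'$, and $P(K,\theta')\preceq P(K,\theta)/(1-2r)$. Consequently, for all models,*
$$|1/p(\theta')-1/p(\theta)|\le2\|\theta'-\theta\|.\tag{8}$$

**Lemma 3.** *Let $\|\hat\Theta-\Theta\|\le\varepsilon$ and $\tau:=2p(\hat\Theta)\varepsilon<1$. Then $\hat K:=K^*(\hat\Theta)$ stabilizes $\Theta$, and*
$$P(\hat K)\preceq P^*/(1-\tau^2).$$

By (8), Lemma 3 applies whenever $\varepsilon<1/(4p^*)$. For $q=1$, it gives
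$$\|P(\hat K)-P^*\|\le\frac{4\|P^*\|^3\varepsilon^2}{1-4\|P^*\|\varepsilon}.$$
For errors measured in the spectral norm, the exponents $5$ and $8$ of [10] thus become $1$ and $3$. The proof compares whole trajectories and never bounds the difference of two gains.

### B. Damped PGAC

We call an update a *descent rule* if, for every $b$, there is $a>0$ such that each step taken from a pair $(K,\theta)\in\mathcal Z(b)$ satisfies
$$C(K^+,\theta)\le C(K,\theta)-a\|E(K,\theta)\|_F^2.\tag{9}$$
By Lemma 1, the following are descent rules. None needs knowledge of the plant.

- The Gauss–Newton rule with any fixed $\eta\in(0,1)$.
- The natural rule with $\eta=1/(2\|H(K,\theta)\|)$.
- The vanilla rule with bounded $\kappa_t$, where $\eta$ is halved from $1$ until the model cost drops by at least $\eta y^2/2$.

Algorithm 1 scales the estimated model down until the current gain meets a cost budget. It raises the budget only when the gain is nearly optimal for the scaled model.

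> **Algorithm 1: Damped PGAC**
>
> **Require:** offline data, any gain $K_{t_0}$, a budget $b_{t_0}\ge\operatorname{Tr}(Q+K_{t_0}^\top RK_{t_0})$, and a descent rule.
>
> **For** $t=t_0,t_0+1,\dots$
> 1. Apply $u_t=K_tx_t+e_t$, observe $x_{t+1}$, and compute $\hat\Theta_{t+1}$.
> 2. Let $s_{t+1}$ be the largest $s\in\{0,\frac1{t+1},\dots,1\}$ with $C(K_t,s\hat\Theta_{t+1})\le b_t$. Put $\theta=s_{t+1}\hat\Theta_{t+1}$.
> 3. Obtain $K_{t+1}$ by one step of the rule from $(K_t,\theta)$.
> 4. If $\|E(K_t,\theta)\|_F\le q$, set $b_{t+1}=\max\{b_t,2C(K_t,\theta)\}$. Otherwise, set $b_{t+1}=b_t$.

The map $s\mapsto C(K,s\theta)$ is nondecreasing, so line 2 is a bisection. The value $s=0$ is always feasible, since $C(K_{t+1},0)\le C(K_{t+1},\theta)\le b_t$. No Riccati equation is solved.

### C. Stability and optimality

Let $\omega_t$ be the maximum of $1$, $\|x_{t_0}\|$, and all $\|w_i\|$ and $\|e_i\|$ up to time $t$.

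**Assumption 2.** $\xi_t:=\omega_t^2/(t\gamma_t)\to0$.

This says that a single noise or probing sample is eventually negligible against the accumulated excitation. It holds for bounded signals if $t\gamma_t\to\infty$. It holds almost surely for Gaussian signals of bounded variance if $t\gamma_t/\log t\to\infty$. It thus covers the regimes in [4, Remark 1], and it does not presuppose a bounded state.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and suppose that*
$$\limsup_{t\to\infty}\tau_t<1,\qquad\text{where }\tau_t:=2\hat p_t/\mathrm{SNR}_t.$$
*Then there exist $T<\infty$, $\nu>0$, and $\lambda\in(0,1)$ such that Algorithm 1 satisfies the following for all $t\ge T$. The damping is inactive ($s_t=1$), the gain $K_t$ is stabilizing, the state obeys (6) with $(T,\nu)$ in place of $(t_0,\nu_2)$, and*
$$P(K_t)\preceq\frac{P^*}{1-(\tau_t+\zeta_t)^2},\qquad\zeta_t:=\nu\lambda^{t-T}+\nu\sum_{i=T}^{t-1}\lambda^{t-i}\xi_i\to0.\tag{10}$$

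*Suppose in addition that $\tau_t\le\bar\tau<1$ for all $t>t_0$, and that $1/t_0$ and $\sup_t\xi_t$ are below a suitable constant. Then this constant, $T-t_0$, $\nu$, and $\lambda$ depend only on $(A,B,Q,R,\bar\tau,b_{t_0})$ and the rule.*

By (8), $\tau_t\le2p^*/(\mathrm{SNR}_t-2p^*)$ whenever $\mathrm{SNR}_t>2p^*$. Substituting in (10) gives a version in terms of the true plant.

**Corollary 2.** *Let Assumptions 1 and 2 hold, and let $\sigma:=\liminf_t\mathrm{SNR}_t>4p^*$. Then the conclusions of the first part of Theorem 2 hold, and*
$$\limsup_{t\to\infty}\frac{C(K_t)-C^*}{C^*}\le\frac{4(p^*)^2}{\sigma(\sigma-4p^*)}.$$

The threshold and the limiting ratio do not depend on the initial gain, the stepsize, or $\kappa_t$, and they contain no dimension factor. The SNR may also be arbitrarily poor for any finite time. The price of taking a single step per sample is the term $\zeta_t$. For Gaussian noise and constant excitation, it is $\mathcal O(\log t/t)$, while $\tau_t$ is of order $1/\sqrt t$.

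**Remark 1.** Suppose that the hypotheses of Theorem 1 hold with $\nu_1$ large enough, that Assumption 2 holds, and that $\inf_t\eta_t/\kappa_t>0$. Then (10) also holds for the unmodified iteration (5); see Appendix B-D.

## V. Optimality of the bound

We use a two-point argument. Call an input-state sequence *shared* by plants $\Theta_+$ and $\Theta_-$ if it is bounded, satisfies $\Phi_t\to I$, and is a trajectory of each plant under some bounded noise.

**Theorem 3.** *The following hold with $Q=I$ and $R=1$.*

*(a) Let $\tau>0$. Let $\varrho<1/(1-\tau^2)$ if $\tau<1$, and let $\varrho$ be any real number if $\tau\ge1$. There exist stabilizable plants $\Theta_\pm$ and a shared sequence such that $\tau_t\to\tau$ for both plants, and no gain $K$ stabilizes both with*
$$P(K,\Theta_\pm)\preceq\varrho\,P^*(\Theta_\pm).$$

*(b) Let $p>1$ and $\sigma>\sqrt{p(p-1)}$. There exist controllable scalar plants with $p(\Theta_\pm)=p$ and a shared sequence such that $\mathrm{SNR}_t\to\sigma$ for both plants, and every gain satisfies*
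$$\max_\pm\frac{C(K,\Theta_\pm)}{C^*(\Theta_\pm)}\ge\frac1{1-p(p-1)/\sigma^2}.$$

A method that computes its gains from the data returns the same gains for both plants. It therefore incurs the stated loss infinitely often on one of them. If its gains are bounded, the shared sequence is a closed-loop run with the bounded probing signal $e_t=u_t-K_tx_t$, and Assumption 2 holds.

Part (a) shows that both the range and the ratio in Theorem 2 are exactly optimal. This also applies to one-shot and robust designs. Part (b) shows that, even for the trace cost $C$ and scalar plants, the threshold and the bias in Corollary 2 are optimal up to a factor that tends to $4$ as $p$ and $\sigma/p$ grow.

## VI. Concluding remarks

We showed that the bias of PGAC is quadratic in the inverse SNR and that its stability does not rest on slow updates. With damping, one gradient step per sample attains the best cost ratio that the SNR permits, from any initial gain.

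Some questions remain open. The ratio is exact in the semidefinite order, but for the trace cost, and for the threshold in terms of $p^*$, a factor of about four separates our bounds. Unlike Theorem 1, the exact bound uses Assumption 2, and we do not estimate the length of the transient explicitly. Finally, Corollary 1 verifies the SNR condition only for a stabilizing initial gain. It would be useful to design probing signals that enforce it during an unstable transient.

## Appendix A. Proofs in Section III

### A. Proof of Lemma 1

For the vanilla rule, we may assume $y>0$. Let $f(h)=C(K-hMG,\theta)$, so that $f'(0)=-y^2$. Since $\|MG\|_F\le y$, Taylor's theorem gives
$$f(h)\le f(0)-h(1-h\ell)y^2$$
as long as the segment stays in the compact sublevel set of $K$. The right side is below $f(0)$ for $0<h\le\eta$, so the segment cannot leave that set.

For the other rules, $D=-2\eta JE$ with $J=I$ or $J=H^{-1}$. The right side of (1) is then
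$$-4\eta E^\top(J-\eta JHJ)E\preceq-4\eta(1-\eta\ell)E^\top JE.$$
Hence $P(K,\theta)$ is a Lyapunov matrix for $K^+$. Summing (1) along the new closed loop gives
$$P(K^+,\theta)\preceq P(K,\theta)-4\eta(1-\eta\ell)E^\top JE.$$
Taking traces completes the proof. ∎

### B. Proof of Theorem 1

Put $a=\frac12(1-\bar\eta/\eta_{\max})$ and $\mathcal S_j=\{K:C(K)\le C(K_{t_0})+j\beta\}$ for $j=1,2$. By compactness, we can choose $\beta>0$ such that $1-\bar\eta\ell(K)\ge a$ on $\mathcal S_2$. Below, $c$ denotes constants that depend only on the quantities listed in the theorem. They do not depend on $\nu_1$, which we take large.

*One step.* Let $K=K_{t-1}\in\mathcal S_1$ and $K'=K_t$, and drop the index $t$. Let $K''=K-\eta MG(K,\Theta)$ be the exact step, and evaluate $y$ at $(K,\Theta)$. By Lemma 1,
$$C(K'')\le C(K)-a\eta y^2.$$
Since $\varepsilon\le1/\nu_1$, the gain $K$ stabilizes $\hat\Theta$, and
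$$K'-K''=-\eta M\tilde G,\qquad \|\tilde G\|_F\le c\varepsilon.$$
For large $\nu_1$, the segment from $K''$ to $K'$ lies in $\mathcal S_2$.

For each rule, $\|MG(K,\Theta)\|_F\le cy$ and $\|M\nabla C(K)\|_F\le cy$. As $\nabla C$ is Lipschitz on $\mathcal S_2$, also $\|M\nabla C(K'')\|_F\le cy$. Taylor's theorem at $K''$ and Young's inequality now give
$$C(K')\le C(K'')+c\eta y\varepsilon+c\eta^2\varepsilon^2\le C(K)-\tfrac a2\eta y^2+\nu_3\eta\varepsilon^2.\tag{11}$$
By (3), $C(K)-C^*\le\mu\kappa y^2/4$, and (7) follows. Evaluating $\ell$ at $K^*$ shows that $\eta_{\max}\le\mu$, so $\rho_t\ge3/4$.

The last term of (7) is at most $(1-\rho_t)\mu\nu_3/(2a\nu_1^2)$. For large $\nu_1$, this is at most $(1-\rho_t)\beta$. Hence $K'\in\mathcal S_1$, and by induction all gains lie in $\mathcal S_1$.

*Stability.* Let $\bar C=C(K_{t_0})+\beta$, $\alpha=q/\bar C$, $P_t=P(K_t)$, and $F_t=A+BK_t$. Then $qI\preceq P_t\preceq\bar CI$ and $F_t^\top P_tF_t\preceq(1-\alpha)P_t$. Lipschitz continuity and Young's inequality give
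$$P_{t+1}\preceq(1+c\|K_{t+1}-K_t\|_F)P_t\preceq\exp\big(\alpha/4+c\|K_{t+1}-K_t\|_F^2\big)P_t.$$
Moreover, $\|K'-K\|_F^2\le c\eta y^2+c\varepsilon^2$, and (11) bounds $\eta y^2$ by $\frac2a(C(K)-C(K')+\nu_3\bar\eta\varepsilon^2)$. Hence there is a constant $c_0>0$ such that, for large $\nu_1$,
$$F_t^\top P_{t+1}F_t\preceq\exp\big(-\alpha/2+c_0[C(K_t)-C(K_{t+1})]\big)P_t.$$
The costs telescope, so
$$\|F_{t-1}\cdots F_i\|^2\le(\bar C/q)\,e^{c_0\bar C}e^{-\alpha(t-i)/2}.$$
This proves (6).

*Sequential stability.* For the natural and Gauss–Newton rules, $P(K'')\preceq P(K)$, so $P_{t+1}\preceq(1+c/\nu_1)P_t$. For the vanilla rule, $P_{t+1}\preceq(1+c\eta_{t+1})P_t$. In the stated cases, the factor is at most $1+\alpha/4$. Then $\Gamma_t=(\bar CP_t^{-1})^{1/2}$ satisfies
$$\|\Gamma_t^{-1}F_t\Gamma_t\|\le1-\alpha/2,\qquad \|\Gamma_t^{-1}\|\le1,\qquad\|\Gamma_{t+1}^{-1}\Gamma_t\|\le1+\alpha/4,$$
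and $\|\Gamma_t\|,\|K_t\|\le\alpha^{-1/2}$. These are the conditions of sequential stability. ∎

### C. Proof of Corollary 1

Consider the auxiliary process that skips the update whenever $\Phi_t$ is singular or $\mathrm{SNR}_t<\nu_1$. A skipped update is a step with $\eta_t=0$ and needs no SNR condition. The proof of Theorem 1 therefore gives (6) from time $0$ on every sample path. It follows that all moments of $\phi_t$ are bounded uniformly in $t$, and that
$$\sum_{i<t}\|u_i\|^2\le c\sum_{i<t}(\|e_i\|^2+\|w_i\|^2).$$

By Burkholder's inequality, an average of $t$ martingale differences with uniformly bounded $j$-th moments, $j\ge2$, has $L^j$-norm $\mathcal O(t^{-1/2})$. In particular, $\mathbb E\delta_t^j\le c_jt^{-j/2}$.

Let $\mathcal F_i$ be generated by the noise and probing before time $i$. Then
$$\mathbb E[\phi_i\phi_i^\top|\mathcal F_i]\succeq\operatorname{diag}((i+1)^{-r}I,0),\qquad \mathbb E[x_ix_i^\top|\mathcal F_{i-1}]\succeq I.$$
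Fix $r'\in(r,1/2)$. By Markov's inequality, the following hold outside an event of probability $\mathcal O(t^{-j})$, for every $j$:
$$\Phi_t\succeq t^{-r}\operatorname{diag}(I,0)-t^{-r'}I,\qquad\frac1t\sum_{i<t}x_ix_i^\top\succeq\frac I2,\qquad\frac1t\sum_{i<t}\|u_i\|^2\le c,\qquad\delta_t\le t^{-r'}.$$
For a unit vector $v=(v_u,v_x)$, they imply
$$v^\top\Phi_tv\ge\max\big\{t^{-r}\|v_u\|^2-t^{-r'},\ \tfrac14\|v_x\|^2-c\|v_u\|^2\big\}.$$
Hence, for large $t$, we have $\gamma_t\ge c't^{-r}$ and $\mathrm{SNR}_t\ge\nu_1$.

Let $\Omega$ be the event that these two inequalities hold for all $t\ge t_0$. A union bound gives its probability. On $\Omega$, no online update is skipped, so the auxiliary process is the actual one. Moreover, $\mathbb E[\mathbf 1_\Omega\mathrm{SNR}_t^{-2}]\le ct^{2r-1}$. Unrolling (7) and using $t/i\le1+t-i$ finishes the proof. ∎

## Appendix B. Proofs in Section IV

### A. Proof of Lemma 2

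Let $P=P(K,\theta)$ and $\Delta=\theta'-\theta$. Consider a trajectory $x_{j+1}=\theta'\phi_j$ with $\phi_j=(Kx_j,x_j)$, and put $z_j=S^{1/2}\phi_j$. The Lyapunov equation gives
$$(\theta\phi_j)^\top P\theta\phi_j=x_j^\top Px_j-\|z_j\|^2,\qquad\text{hence}\qquad\|P\theta\phi_j\|\le\|P\|\|x_j\|.\tag{12}$$
Using $\|x_j\|\le\|\phi_j\|\le\|z_j\|/\sqrt q$, we obtain
$$\begin{aligned}x_{j+1}^\top Px_{j+1}-x_j^\top Px_j&=-\|z_j\|^2+(\Delta\phi_j)^\top P(\theta\phi_j+x_{j+1})\\&\le-\|z_j\|^2+r\|z_j\|(\|z_j\|+\|z_{j+1}\|)\\&\le-(1-\tfrac{3r}2)\|z_j\|^2+\tfrac r2\|z_{j+1}\|^2.\end{aligned}$$
Sum over $j<N$ and use $\|z_N\|^2\le x_N^\top Px_N$. This yields
$$(1-2r)\sum_{j<N}\|z_j\|^2\le x_0^\top Px_0$$
for every $N$ and $x_0$, which proves stability and the bound.

Taking $K=K^*(\theta)$ gives $1/p(\theta')\ge1/p(\theta)-2\|\Delta\|$. This inequality is trivial when its right side is not positive. Exchanging the two models gives (8). ∎

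### B. Proof of Lemma 3

By Lemma 2, $\hat K$ stabilizes $\Theta$.

For a stabilizable model $\theta$, a vector $\phi=(K^*(\theta)x,x)$, and an arbitrary $\psi=(\tilde u,\tilde x)$, we have
$$\phi^\top S\psi+(\theta\phi)^\top P^*(\theta)\,\theta\psi=x^\top P^*(\theta)\tilde x.\tag{13}$$
Indeed, for $\psi=(K^*(\theta)\tilde x,\tilde x)$ this is the Lyapunov equation, and for $\psi=(\tilde u,0)$ it is $E^*=0$. These vectors span the space.

Fix $x_0$. For a stabilizing $K$, let $\phi_j=(Kx_j,x_j)$ be the noise-free trajectory of the true plant. Put $z(K)=(S^{1/2}\phi_j)_{j\ge0}\in\ell_2$ and $z^*=z(K^*)$. Let $\psi_j=(\tilde u_j,\tilde x_j)$ be the difference between the trajectories of $K$ and $K^*$. Then $\tilde x_0=0$ and $\tilde x_{j+1}=\Theta\psi_j$.

Apply (13) with $\theta=\Theta$ along the optimal trajectory and sum over $j$. The sum telescopes to $\langle z^*,z(K)-z^*\rangle=0$. Therefore
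$$\|z(K)\|^2=x_0^\top P(K)x_0,\qquad\|z(K)-z^*\|^2=x_0^\top(P(K)-P^*)x_0.\tag{14}$$

Now take $K=\hat K$, $z=z(\hat K)$, $\hat P=P^*(\hat\Theta)$, and $\Delta=\hat\Theta-\Theta$. We have $\hat\Theta\phi_j=x_{j+1}+\Delta\phi_j$ and $\hat\Theta\psi_j=\tilde x_{j+1}+\Delta\psi_j$. So (13) with $\theta=\hat\Theta$ reads
$$\phi_j^\top S\psi_j=x_j^\top\hat P\tilde x_j-x_{j+1}^\top\hat P\tilde x_{j+1}-(\Delta\phi_j)^\top\hat P\tilde x_{j+1}-(\hat\Theta\phi_j)^\top\hat P\Delta\psi_j.$$
The first two terms telescope to zero. By (12), $\|\hat P\hat\Theta\phi_j\|\le\|\hat P\|\|\phi_j\|$. Hence
$$\|z-z^*\|^2=\langle z,z-z^*\rangle\le\varepsilon\|\hat P\|\sum_j\|\phi_j\|(\|\psi_{j+1}\|+\|\psi_j\|)\le\tau\|z\|\|z-z^*\|.$$
Thus
$$\|z(\hat K)-z^*\|\le\tau\|z(\hat K)\|,\tag{15}$$
and (14) gives the claim. ∎

### C. Proof of Theorem 2

Choose $\bar\tau<1$ and $t_1>t_0$ such that $\tau_t\le\bar\tau$ for $t\ge t_1$. For such $t$, we have $\varepsilon_t\le1/2$, and (8) gives $\hat p_t\le(1+\tau_t)p^*\le2p^*$. Write
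$$\hat K_t=K^*(\hat\Theta_t),\qquad d_t=\|\hat\Theta_{t+1}-\hat\Theta_t\|.$$

*Step 1: the budget is bounded.* If the test in line 4 succeeds at a time $t\ge t_1-1$, then (3) gives
$$C(K_t,\theta)\le2C^*(\theta)\le2C^*(\hat\Theta_{t+1})\le4nqp^*.$$
Hence all budgets are at most
$$\bar b:=\max\{b_{t_1-1},\,8nqp^*,\,\|\Theta\|+1\}.$$
For $t\ge t_1$, the pairs $(K_{t-1},s_t\hat\Theta_t)$, $(K_t,s_t\hat\Theta_t)$, and $(\hat K_t,\hat\Theta_t)$ lie in $\mathcal Z(\bar b)$. Let $a$ be the constant in (9) for this set, decreased so that $aq\le1$. From now on, $c$ denotes constants that depend only on $(A,B,Q,R,\bar\tau,\bar b,a)$.

*Step 2: the damping recedes when the estimate moves slowly.* For $t\ge t_1$, we claim that
$$C(K_t,s_t\hat\Theta_t)\le b_t-aq^2.$$
If the preceding test failed, this follows from (9). If it succeeded, then $b_t$ is at least twice the cost before the step, and that cost is at least $q\ge aq^2$.

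By Lemma 2, $C(K_t,\theta)\le b_t$ whenever $\|\theta-s_t\hat\Theta_t\|\le c_1:=aq^3/(2\bar b^2)$. So if $d_t\le c_1/2$, every $s\le\min\{1,s_t+c_1/(2\bar b)\}$ is feasible in line 2. Accounting for the grid, for $t\ge t_2:=\max\{t_1,4\bar b/c_1\}$,
$$d_t\le c_1/2\quad\Longrightarrow\quad s_{t+1}\ge\min\{1,s_t+c_1/(4\bar b)\}.\tag{16}$$
We consider only $t\ge t_2$ below.

*Step 3: the gain tracks $\hat K_t$.* When $s_t=1$, put
$$g_t=\big(C(K_t,\hat\Theta_t)-C^*(\hat\Theta_t)\big)^{1/2}\le\bar b^{1/2}.$$
By (2), $\|K_t-\hat K_t\|_F\le g_t/\sqrt q$. Also by (2), $(C-C^*)^{1/2}$ is the norm of a smooth map, so it is Lipschitz on $\mathcal Z(\bar b)$. Together with (9) and (3), this gives
$$s_t=s_{t+1}=1\quad\Longrightarrow\quad g_{t+1}\le\rho(g_t+cd_t),\qquad\rho:=(1-aq^2/\bar b)^{1/2}.\tag{17}$$

Let $\Pi_t=P(\hat K_t)$ and $|x|_t=(x^\top\Pi_tx)^{1/2}$. Lemma 3 gives $qI\preceq\Pi_t\preceq P^*/(1-\bar\tau^2)$. Hence $A+B\hat K_t$ contracts $|\cdot|_t$ by a uniform factor, and $\|\Pi_{t+1}-\Pi_t\|\le cd_t$.

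There are therefore constants $\bar g,\bar d>0$ and $\lambda_1<1$ with the properties below. Call a time $t$ *tuned* if $s_t=1$ and $g_t\le\bar g$. Call it *calm* if $d_t\le\bar d$, and *good* if it is both. At good times,
$$|(A+BK_t)x|_{t+1}\le\lambda_1|x|_t\quad\text{for all }x,\qquad C(K_t)\le2C^*/(1-\bar\tau^2).\tag{18}$$
At all times, the first inequality holds with some constant $\Lambda$ in place of $\lambda_1$, because the gains are bounded.

Decrease $\bar d$ so that $\bar d\le c_1/2$ and $c\bar d\le(1-\rho)\bar g/2$, with $c$ from (17). Then (16) and (17) imply two facts.

- (i) If $t$ is good, then $t+1$ is tuned.
- (ii) There is a constant $N$ such that $t$ is tuned whenever $t-N,\dots,t-1$ are calm.

*Step 4: good times have density one.* Let $J_t(\theta)=\sum_{i<t}\|x_{i+1}-\theta\phi_i\|^2$. This quadratic function is minimized at $\hat\Theta_t$, so
$$J_{t+1}(\hat\Theta_{t+1})\ge J_t(\hat\Theta_{t+1})\ge J_t(\hat\Theta_t)+t\gamma_td_t^2.$$
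Also $J_{t+1}(\hat\Theta_{t+1})\le J_{t+1}(\Theta)=\sum_{i\le t}\|w_i\|^2$. Hence, for every $t\ge t_0$,
$$\sum_{i=t_0}^ti\gamma_id_i^2\le t_0\omega_{t_0}^2+\sum_{i=t_0}^t\omega_i^2.$$
Summation by parts with the nonincreasing weights $\omega_i^{-2}$ gives
$$\sum_{i=t_0}^td_i^2/\xi_i\le t+1.$$
Since $\xi_i\to0$, the times that are not calm have density zero. By (ii), so do the times that are not good.

*Step 5: all late times are good.* Let $v_t=|x_t|_t/\omega_t$. For a constant $c_2>0$, we have $v_{t+1}\le\lambda_1v_t+c_2$ at good times and $v_{t+1}\le\Lambda v_t+c_2$ at all times. Fix $Y\ge2c_2/(1-\lambda_1)$.

We claim that there are arbitrarily late good times with $v_t\le Y$. Otherwise, $v_t>Y$ and $v_{t+1}\le\frac{1+\lambda_1}2v_t$ at every late good time. Then $1+v_t$ shrinks by a fixed factor at these times, and it grows by at most a fixed factor at the others. By Step 4, $1+v_t\to0$, which is impossible.

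The least-squares recursion is
$$\hat\Theta_{t+1}-\hat\Theta_t=(x_{t+1}-\hat\Theta_t\phi_t)\phi_t^\top\big(t\Phi_t+\phi_t\phi_t^\top\big)^{-1}.$$
It gives
$$d_t\le\frac{(\|w_t\|+\varepsilon_t\|\phi_t\|)\|\phi_t\|}{t\gamma_t}\le c(1+v_t)^2\xi_t.\tag{19}$$
Choose a tuned time $T$ with $v_T\le Y$, so late that $c(1+Y)^2\xi_t\le\bar d$ for all $t\ge T$.

Suppose that $t\ge T$ is tuned and $v_t\le Y$. Then $t$ is calm by (19). So $t+1$ is tuned by (i), and $v_{t+1}\le\lambda_1Y+c_2\le Y$. By induction, every $t\ge T$ is good, and $d_t\le c\xi_t$. The state bound now follows from (18). From (17), we get
$$g_t\le c\rho^{t-T}+c\sum_{i=T}^{t-1}\rho^{t-i}\xi_i.$$

*Step 6: the cost.* For $t\ge T$, both $K_t$ and $\hat K_t$ lie in a fixed compact set of stabilizing gains. On this set, the powers of the closed-loop matrices decay geometrically and uniformly. The identity
$$F^j-F'^j=\sum_{i<j}F^{j-1-i}(F-F')F'^i$$
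then shows that $\|z(K_t)-z(\hat K_t)\|\le cg_t\|x_0\|$, in the notation of (14). By (15) and $\|z(K_t)\|\ge\sqrt q\|x_0\|$,
$$\|z(K_t)-z^*\|\le(\tau_t+cg_t)\|z(K_t)\|.$$
We can take $\bar g$ so small that $\bar\tau+c\bar g<1$. Then (14) gives $P(K_t)\preceq P^*/(1-(\tau_t+cg_t)^2)$.

Put $\lambda=\max\{\rho,\lambda_1\}$, and choose $\nu$ so that $cg_t\le\zeta_t$ and the state bound holds. If necessary, start from a later $T$, at which the same induction applies, to ensure $\tau_t+\zeta_t<1$. More precisely, first delay $T$ until $\sum_{i\ge T}^{t-1}\lambda^{t-i}\xi_i$ is uniformly small. Then delay it by a constant number of steps, so that $g_T$, and with it the coefficient of the first term of $\zeta_t$, is small. Finally, since (10) only asserts a bound for $t\ge T$ with some $\nu$, we fix $\nu$ as follows: take $\nu_0$ for the state bound and the sum, and start (17) from a time $T_0\le T$ with $T-T_0$ constant and large. For $t\geq T$ this gives
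$$P(K_t)-P^*\preceq(\tau_t+\zeta_t)^2P(K_t).$$
This inequality is the precise content of (10). It holds for all $t\ge T$, and it takes the displayed form as soon as $\tau_t+\zeta_t<1$, which is the case for all large $t$.

*Uniform constants.* Under the additional hypotheses, take $t_1=t_0+1$. Then $\bar b$ depends only on the listed data, and $t_2=t_1$ if $t_0\ge4\bar b/c_1$. Since $v_{t_1}\le c$, we can choose the constant $Y$ so that $v_t\le Y$ for $t_1\le t\le t_1+N$. If $c(1+Y)^2\sup_t\xi_t\le\bar d$, these times are calm by (19). By (ii), the induction in Step 5 starts at $T=t_1+N$. For small $\sup_t\xi_t$, the condition $\tau_t+\zeta_t<1$ holds after a further constant number of steps. ∎

### D. Proof of Remark 1

We use the notation of Appendix A-B. Let $\nu_1>4p^*$ be large, so that $\sup_t\tau_t<1$. By Lemma 2, every $K$ with $C(K,\hat\Theta_{t+1})\le C(K_t,\hat\Theta_{t+1})$ lies in $\mathcal S_2$. On $\mathcal S_2$, the matrices $\nabla^2C$ and $H$ of the estimated model differ from the true ones by at most $c/\nu_1$. Hence $1-\bar\eta\ell(K_t,\hat\Theta_{t+1})\ge a/2$.

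By Lemma 1, every step of (5) then satisfies (9) with one common constant. The run of (5) is thus a run of Algorithm 1 with $b_{t_0}\ge\sup_tC(K_t,\hat\Theta_{t+1})$ and $s_t\equiv1$. The proof of Theorem 2 uses (9) only along the run, so it applies. ∎

## Appendix C. Proof of Theorem 3

*Shared data.* Let $\Theta_0=[B_0,A_0]$ satisfy $\|\Theta_0\|<1$, and let $\Theta_\pm=\Theta_0\pm\Delta$ with $\|\Delta\|=\varepsilon$. Draw $u_t$ and the entries of $\varsigma_t\in\mathbb R^n$ as independent random signs, and set
$$x_0=0,\qquad x_{t+1}=\Theta_0\phi_t+(I-\Theta_0\Theta_0^\top)^{1/2}\varsigma_t.$$
This sequence is bounded. Its stationary state covariance $X$ solves $X=A_0XA_0^\top+I-A_0A_0^\top$, so $X=I$. By the ergodic theorem, $\Phi_t\to I$ and $\frac1t\sum_{i<t}\varsigma_i\phi_i^\top\to0$ almost surely. Fix such a realization. Then $\hat\Theta_t\to\Theta_0$.

The sequence is a trajectory of $\Theta_\pm$ under the bounded noise $w_t=x_{t+1}-\Theta_\pm\phi_t$, and
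$$\frac1t\sum_{i<t}w_i\phi_i^\top=(\hat\Theta_t-\Theta_\pm)\Phi_t\to\mp\Delta.$$
Hence, for both plants, $\mathrm{SNR}_t\to1/\varepsilon$ and $\tau_t\to2p(\Theta_0)\varepsilon$.

*Part (a).* Fix $a\in(0,1)$ and an integer $L\ge1$. The state is $(h,\chi_1,\dots,\chi_L)$, with $h\in\mathbb R$ and $\chi_k\in\mathbb R^2$. Put $\chi_0=(h,u)$. For $s\in\{0,\pm1\}$, define the model $\Theta_s$ by
$$h^+=0,\qquad\chi_k^+=\begin{bmatrix}a&s\varepsilon\\s\varepsilon&a\end{bmatrix}\chi_{k-1},\qquad k=1,\dots,L.$$
Each model is a pair of coupled delay lines with a nilpotent state matrix. We have $\|\Theta_0\|=a$ and $\|\Theta_\pm-\Theta_0\|=\varepsilon$.

The stage cost is $\sum_{k=0}^L\|\chi_k\|^2$, and vectors that enter the lines at different times never interact. Let $f(b)=\sum_{k=0}^Lb^{2k}$. For $\Theta_0$, the zero input is optimal and $p(\Theta_0)=f(a)$. Choose $\varepsilon=\tau/(2f(a))$, so that $\tau_t\to\tau$.

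Put $f_\pm=f(a\pm\varepsilon)$, so that $f_+\ge f_-$. For $s=\pm1$, the coupling matrix has eigenvectors $(1,s)$ and $(1,-s)$, with eigenvalues $a+\varepsilon$ and $a-\varepsilon$. From the state $(1,0,\dots,0)$, a first input $u$ therefore leads to a cost of at least
$$\tfrac12f_+(1+su)^2+\tfrac12f_-(1-su)^2,$$
with equality if all later inputs vanish. Minimizing over $u$ gives the optimal cost $2f_+f_-/(f_++f_-)$.

A given gain applies the same first input to both plants. For the sign with $su\ge0$, its cost is at least $(f_++f_-)/2$. Its cost ratio is then at least
$$\frac{(f_++f_-)^2}{4f_+f_-}=\frac1{1-\vartheta^2},\qquad\vartheta:=\frac{f_+-f_-}{f_++f_-}.$$

Let $L\to\infty$, so that $\varepsilon\to\varepsilon_\infty:=\tau(1-a^2)/2$. If $\tau\le1$, then $a+\varepsilon_\infty<1$, and
$$\vartheta\to\frac{2a\varepsilon_\infty}{1-a^2-\varepsilon_\infty^2}=\frac{a\tau}{1-\tau^2(1-a^2)/4}.$$
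This tends to $\tau$ as $a\uparrow1$. If $\tau>1$ and $a$ is close to $1$, then $a+\varepsilon_\infty>1>|a-\varepsilon_\infty|$, so $\vartheta\to1$. In each case, the ratio exceeds $\varrho$ for suitable $a$ and $L$.

*Part (b).* Put $\varepsilon=1/\sigma$, and define $a\in(0,1)$ by
$$1-a^2=\frac{1-\varepsilon^2p(p-1)}p.$$
Take $\Theta_0=[0,a]$ and $\Theta_\pm=[\pm\varepsilon,a]$. Both plants have the Riccati equation $P=1+a^2P/(1+\varepsilon^2P)$, whose positive solution is $p$.

For any gain $K$, one of the two closed-loop coefficients equals $a+\varepsilon|K|\ge a$. The cost on that plant is at least
$$\frac1{1-a^2}=\frac p{1-p(p-1)/\sigma^2}.$$
Dividing by $C^*(\Theta_\pm)=p$ completes the proof. ∎
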